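\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\tr}{\mathcal L}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Pro}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\bi}{\mathbf i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\dist}{dist}

\begin{document}


\title[Lagrange approximation without complex contraction]
{Lagrange approximation of transfer operators without complex contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

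\begin{abstract}
We show that interpolation at Chebyshev nodes recovers the non-zero spectrum of the transfer operator of every real-analytic, eventually contracting system of interval maps, and creates no spurious eigenvalues. The same holds for Markov systems, and for equidistant interpolation applied to eventually expanding analytic circle maps. Earlier results ask the maps to contract an ellipse or an annulus, and give the contraction ratio as the rate of convergence. We remove this hypothesis and find the optimal rate. Eigenfunctions converge, up to a constant, as fast as their best polynomial approximations, and semisimple eigenvalues converge at least as fast. We also obtain the optimal rate for non-real maps that do contract an ellipse. Examples show that convergence can fail for $C^\infty$ data, for general non-real maps, and in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

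Invariant densities, rates of mixing, Lyapunov exponents and dimensions of limit sets can all be read off from the eigenvalues and eigenfunctions of transfer operators
\begin{equation}\label{eq:tr}
\tr f=\sum_{i\in\I}W_i\cdot f\circ\Phi_i ,
\end{equation}
where the $\Phi_i$ are contracting maps and the $W_i$ are weights (see \cite{Baladi}). To compute such data one usually composes $\tr$ with a projection of finite rank. One must then prove that every eigenvalue of $\tr$ is found, that no others appear in the limit, and that the error decays at a known speed.

For analytic data on $I=[-1,1]$, a particularly convenient projection is the operator $P_n$ of interpolation at the $n$ zeros of the Chebyshev polynomial $T_n$. Wormell \cite{W19} analysed the related orthogonal projection for expanding maps that satisfy a \emph{C-expansion} condition, which asks that $|(\arccos\circ\,\Phi_i\circ\cos)'|$ be uniformly less than $1$. Interpolation itself was treated by Bandtlow and Slipantschuk \cite{BS}. Let $E_\rho$ be the open ellipse with foci $\pm1$ whose semi-axes add up to $\rho$. They assume that the data are holomorphic on $E_R$ and that
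\begin{equation}\label{eq:cont}
\bigcup_{i\in\I}\Phi_i(E_R)\subseteq E_r\qquad\text{for some }1<r<R .
\end{equation}
Their main theorem states that $\|\tr-P_n\tr\|=O((r/R)^n)$ on $H^\infty(E_r)$. It follows that an eigenvalue of ascent $\ell$ is approximated with error $O((r/R)^{n/\ell})$. They prove a similar theorem for expanding circle maps.

The method has since been applied to resonances of Schottky surfaces \cite{BPSW}, to dimension estimates \cite{PV}, to equilibrium measures \cite{W23} and to intermittent maps \cite{KWW}. Vytnova and Wormell \cite{VW} extended the theorem of \cite{BS} to several variables, under the analogue of \eqref{eq:cont}. They also use the smaller interpolation error $O(R^{-n})$ on the real domain, in a min--max enclosure of the leading eigenvalue of a positive operator. Nisoli \cite{Nisoli} certifies eigenvalues a posteriori, starting from norm convergence or from a Lasota--Yorke inequality.

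These results leave two questions open. The first is whether \eqref{eq:cont} is needed. It does not follow from contraction on $I$, and for the Gauss map on $[0,1]$ it fails on every ellipse with foci $0$ and $1$. One can restore it by passing to an iterate (compare \cite{W19}), but this changes the matrix and multiplies the number of branches. The second question is the true rate of convergence. In the first example of \cite{BS} the best ratio $r/R$ found is about $0.225$, whereas the computed errors decay roughly like $0.025^n$.

In this article we answer both questions. Suppose only that the $\Phi_i$ are analytic self-maps of $I$ whose long compositions contract, and that the weights are analytic. We prove that the non-zero eigenvalues of $P_n\tr$ converge to those of $\tr$, with the correct multiplicities and with no other non-zero limit points. Let $\mu\neq0$ be an eigenvalue of ascent $\ell$, and let $E_{\rho_\mu}$ be the largest ellipse to which its generalised eigenfunctions extend holomorphically. Then the approximating eigenvalues satisfy
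\begin{equation}\label{eq:intro}
\limsup_{n\to\infty}|\mu-\mu_n|^{\ell/n}\le \frac1{\rho_\mu}.
\end{equation}
The generalised eigenspace converges at exactly the rate $1/\rho_\mu$, for every such system. The bound \eqref{eq:intro} is attained in examples, although no matching lower bound holds for all systems. When \eqref{eq:cont} holds we have $\rho_\mu\ge R$, so the rate improves on $r/R$. In the example above it is at most $0.0239$. For non-real maps satisfying \eqref{eq:cont} we show that $r/R$ can be replaced by $\rho_\Lambda/\rho_\mu$, where $\rho_\Lambda\le r$ is the parameter of the smallest ellipse around the limit set. This rate is also attained.

Without \eqref{eq:cont} the argument of \cite{BS} is not available, and we work on Sobolev spaces, where $\tr$ is in general not compact. Our main theorem says that $\|(\tr-P_n\tr)(P_n\tr)^m\|\to0$ for some fixed $m$. The idea is that $\tr$ eventually lowers frequencies, and that aliasing never raises them. The obstacle is that interpolation is not local: an oscillation at the highest resolved frequency, the Nyquist frequency, is spread over the whole interval. We use analyticity to show that such oscillations die out. This part of the proof is by compactness, so it gives no explicit constants.

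Several ingredients are adapted from other settings. Following frequencies under a transfer operator is standard \cite{BT,FRS}, and our notion of bandwidth is a crude form of the semiclassical wavefront set \cite{Zworski}. The highest modes also need separate treatment in the Fourier method for hyperbolic equations \cite{GHT} and in the finite section method for Toeplitz operators \cite{BoSi}. Our mode of convergence is a variant of the $\nu$-convergence of \cite{ALL}, and we pass from stability to error bounds as Osborn does \cite{Osborn}.

The paper is organised as follows. Section~\ref{sec:lag} describes how composition and interpolation act on oscillating sequences. In Section~\ref{sec:approx} we prove the main theorem (Theorem~\ref{thm:main}) and deduce the convergence of spectral data (Corollaries~\ref{cor:stable} and~\ref{cor:rate}). We then treat Markov systems (Theorem~\ref{thm:markov}) and non-real maps (Theorem~\ref{thm:complex}). Section~\ref{sec:app} contains two applications, followed by examples showing that the rates are optimal and that the hypotheses cannot be dropped.

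\section{Lagrange interpolation}\label{sec:lag}

Throughout, $C$ and $c$ are positive constants which do not depend on $n$ and may change from line to line.

\subsection{Interpolation on Sobolev spaces}

Let $\T=\R/2\pi\Z$ and $e_l(\theta)=e^{\ii l\theta}$, and write $c_l(u)$ for the Fourier coefficients of $u$. For real $s\ge1$ the Sobolev space $H^s$ on $\T$ has norm
\[
\|u\|_s^2=\sum_{l\in\Z}\max(1,|l|)^{2s}|c_l(u)|^2 .
\]
We use the same symbol for the operator norm. Recall that $\sum_l|c_l(u)|\le C\|u\|_1$ and that $H^1$ is a Banach algebra. For $t>0$, let $\Pi_t$ be the orthogonal projection onto the \emph{high} frequencies $|l|\ge t$.

Put $V_n=\operatorname{span}\{e_l:-n\le l<n\}$, and let $Q_nu$ be the element of $V_n$ that agrees with $u$ at the $2n$ nodes $\theta_k=(2k+1)\pi/2n$. Since $e_{2n}=-1$ at the nodes, we have the aliasing formula
\begin{equation}\label{eq:alias}
c_l(Q_nu)=\sum_{k\in\Z}(-1)^kc_{l+2kn}(u)\qquad(-n\le l<n).
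\end{equation}
The following estimates are classical.

\begin{lemma}\label{lem:Q}
Let $s\ge1$, $u\in H^s$ and $0<t\le n$. Then $\|Q_n\|_s\le2$, and
\[
\|u-Q_nu\|_s\le3\dist_s(u,V_n)\le3\|\Pi_nu\|_s,\qquad
\|\Pi_tQ_nu\|_s\le2\|\Pi_tu\|_s .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:alias} we have $|l+2kn|\ge(2|k|-1)\max(1,|l|)$ for $k\ne0$. The Cauchy--Schwarz inequality therefore gives $\|Q_n\|_s^2\le1+2\sum_{k\ge1}(2k-1)^{-2}<4$. The other bounds follow because $Q_n$ fixes $V_n$, and $V_n$ contains $u-\Pi_tu$.
\end{proof}

Let $S_\rho=\{|\Im\theta|<\log\rho\}$, so that $E_\rho=\cos(S_\rho)$. If $u$ is periodic, bounded and holomorphic on $S_\rho$, then $|c_l(u)|\le\rho^{-|l|}\sup_{S_\rho}|u|$, and hence
\begin{equation}\label{eq:bernstein}
\|\Pi_nu\|_s\le Cn^s\rho^{-n}\sup_{S_\rho}|u| .
\end{equation}
Conversely, if $\limsup_n\|\Pi_nu\|_s^{1/n}\le1/\rho$, then the Fourier series of $u$ converges on $S_\rho$.

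We identify a function $f$ on $I$ with the even function $f\circ\cos$ on $\T$. The zeros of $T_n$ are the points $\cos\theta_k$, so $(P_nf)\circ\cos=Q_n(f\circ\cos)$. Thus $P_n$ is the restriction of $Q_n$ to even functions.

\subsection{Oscillating sequences}

A \emph{null sequence} is a sequence $\bu=(u_n)$ of functions on $\R$, indexed by an infinite subset of $\N$, that tends weakly to $0$ in $H^1(J)$ for every bounded interval $J$. In particular $u_n\to0$ locally uniformly. A function supported in an interval of length less than $2\pi$ will also be regarded as a function on $\T$.

\begin{defn}
Let $\bu$ be a null sequence.
\begin{enumerate}[(i)]
\item The \emph{bandwidth} $b(\bu,\theta)\in[0,\infty]$ is the infimum of those $\beta>0$ for which there is a short open interval $U\ni\theta$ such that $\|\Pi_{\beta n}(au_n)\|_1\to0$ for all $a\in C_c^\infty(U)$.
\item A \emph{phase} on an open interval $J$ is a real-analytic function $\phi\colon J\to\R$ whose derivative has no zeros. We say that $\bu$ \emph{contains} $\phi$ on $J$ if $\int u_n'ae^{-\ii n\phi}\not\to0$ for some $a\in C_c^\infty(J)$.
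\item If the $u_n$ are periodic, we call $\bu$ \emph{Nyquist-free} if it contains neither of the phases $\pm\theta$ on $\R$.
\end{enumerate}
\end{defn}

None of these notions changes when we add a sequence that tends to $0$ strongly in $H^1_{\rm loc}$. We shall use four further elementary facts.

\begin{enumerate}[(F1)]
\item The bandwidth of a finite sum is at most the largest bandwidth of its terms. If a finite sum contains a phase, then so does one of its terms.
\item If $\bu$ is periodic and $b(\bu,\cdot)<\beta$ everywhere, then $\|\Pi_{\beta n}u_n\|_1\to0$. This follows from a partition of unity.
\item The sequence $\bu$ contains $\phi$ on $J$ if and only if $n\int u_nae^{-\ii n\phi}\not\to0$ for some $a\in C_c^\infty(J)$, by integration by parts. A periodic $\bu$ contains $k\theta$ on $\R$, for an integer $k\neq0$, if and only if $nc_{kn+j}(u_n)\not\to0$ for some $j\in\Z$.
\item If $\bu$ contains $\phi$ on $J$ and $Z$ is a closed discrete subset of $J$, then $\bu$ contains $\phi$ on some subinterval of $J\setminus Z$. Indeed, $(u_n')$ is locally bounded in $L^2$, and test functions supported off $Z$ are locally dense in $L^2$.
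\end{enumerate}

\begin{lemma}\label{lem:comp}
Let $\psi\colon\R\to\R$ and $w\colon\R\to\C$ be real-analytic, let $\bu$ be a null sequence, and put $v_n=w\cdot u_n\circ\psi$. Then $\bv$ is a null sequence with the following properties.
\begin{enumerate}[(i)]
\item If $b(\bu,\psi(\theta))$ is finite, then $b(\bv,\theta)\le|\psi'(\theta)|\,b(\bu,\psi(\theta))$.
\item If $\bv$ contains $\phi$ on $J$, then there is a subinterval $J'$ on which $\psi'$ has no zeros such that $\bu$ contains $\phi\circ(\psi|_{J'})^{-1}$ on $\psi(J')$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a compact interval $\psi$ is constant or has finitely many monotone pieces. Hence $u\mapsto w\cdot u\circ\psi$ is continuous on $H^1_{\rm loc}$, and $\bv$ is null.

(i) Let $\beta>b(\bu,\psi(\theta))$ and $\beta'>\beta|\psi'(\theta)|$. Choose a cutoff $\tilde a$, equal to $1$ near $\psi(\theta)$, with $\|\Pi_{\beta n}(\tilde au_n)\|_1\to0$, and set $p_n=(1-\Pi_{\beta n})(\tilde au_n)$. Choose $U\ni\theta$ so small that $\tilde a\circ\psi=1$ on $U$ and $\beta\sup_U|\psi'|<\beta'$. For $a\in C_c^\infty(U)$ we then have $\|av_n-aw\cdot p_n\circ\psi\|_1\to0$.

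If $|k|\le\beta n$ and $|l|\ge\beta'n$, then $1-(k/l)\psi'$ is bounded away from $0$ on $U$, uniformly in $k$, $l$ and $n$. Two integrations by parts give $|c_l(aw\,e^{\ii k\psi})|\le Cl^{-2}$. Since $\sum_k|c_k(p_n)|\le C$, we obtain
\[
\|\Pi_{\beta'n}(aw\cdot p_n\circ\psi)\|_1^2\le C\sum_{|l|\ge\beta'n}l^{-2}\to0 .
\]

(ii) The difference $v_n'-w\psi'\cdot u_n'\circ\psi$ tends to $0$ locally uniformly, so $\psi$ is not constant. Remove the zeros of $\psi'$ using (F4) and change variables.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\bu$ be a null sequence with $u_n\in V_n$. Then $b(\bu,\cdot)\le1$, and $\bu$ contains no phase $\phi$ that satisfies $|\phi'|>1$ throughout its interval.
\end{lemma}

\begin{proof}
For the first claim, use the last estimate in the proof of Lemma~\ref{lem:comp}(i) with $\psi(\theta)=\theta$, $w=1$ and $p_n=u_n$. If $|\phi'|>1$ on the support of $a$, two integrations by parts give $|\int e_lae^{-\ii n\phi}|\le Cn^{-2}$ for $|l|\le n$. Hence $n\int u_nae^{-\ii n\phi}\to0$.
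\end{proof}

\subsection{Interpolation of oscillating sequences}

If $\bv$ is a periodic null sequence, then so is $(Q_nv_n)$. Indeed, it is bounded in $H^1$, and its Fourier coefficients are bounded by $\sup|v_n|$. Part (iii) of the next lemma says that interpolation acts locally unless the Nyquist frequency is present.

\begin{lemma}\label{lem:interp}
Let $\bv$ be a periodic null sequence of bounded bandwidth, and let $u_n=Q_nv_n$.
\begin{enumerate}[(i)]
\item If $\bu$ is not Nyquist-free, then $\bv$ contains $k\theta$ on $\R$ for some odd integer $k$.
\item Suppose that $\bu$ contains $\phi$ on $J$, and that $\phi'$ is not identically $1$ or $-1$. Then there are $k\in\Z$ and a subinterval on which $|\phi'+2k|\ge|\phi'|$ and $\bv$ contains $\phi+2k\theta$.
\item If $\bu$ is Nyquist-free, then $b(\bu,\cdot)\le b(\bv,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) and Lemma~\ref{lem:Q} we may assume that $\Pi_{Nn}v_n=0$ for a fixed integer $N$. By \eqref{eq:alias}, $u_n$ is then the orthogonal projection onto $V_n$ of
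\[
g_n=\sum_{|k|\le N}(-1)^ke_{-2kn}v_n .
\]
Part (i) follows at once from (F3).

(ii) By (F4) we may assume that $|\phi'|\ne1$ throughout $J$. Lemma~\ref{lem:poly} then forces $|\phi'|<1$, so that $|\phi'+2k|\ge|\phi'|$ for every $k$. For $a\in C^\infty_c(J)$ and $|l|\ge n$ we have $|\int e_lae^{-\ii n\phi}|\le Cl^{-2}$. Since $\sum_l|c_l(g_n)|\le C$, it follows that
\[
n\int u_nae^{-\ii n\phi}=\sum_{|k|\le N}(-1)^k\,n\int v_nae^{-\ii n(\phi+2k\theta)}+O(n^{-1}).
\]
For some $a$ the left-hand side does not tend to $0$, and then neither does one of the terms on the right.

(iii) We claim that
\begin{equation}\label{eq:local}
\|au_n-Q_n(au_n)\|_1\to0\qquad(a\in H^1).
\end{equation}
Suppose first that $a$ is a trigonometric polynomial of degree $d$. Then $\Pi_n(au_n)$ involves only the coefficients $c_l(u_n)$ with $n-d\le|l|\le n$, and these are $o(1/n)$ by (F3). So \eqref{eq:local} follows from Lemma~\ref{lem:Q}. The general case follows by density, because the left-hand side is at most $C\|a\|_1$.

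Now fix $\theta$. If $b(\bv,\theta)\ge1$, apply Lemma~\ref{lem:poly}. Otherwise $\|\Pi_n(av_n)\|_1\to0$ for all smooth $a$ supported near $\theta$, and hence $\|av_n-Q_n(av_n)\|_1\to0$. As $u_n$ and $v_n$ agree at the nodes, $Q_n(av_n)=Q_n(au_n)$. Together with \eqref{eq:local} this gives $\|au_n-av_n\|_1\to0$, so $b(\bu,\theta)=b(\bv,\theta)$.
\end{proof}

\section{Approximation of transfer operators with analytic data}\label{sec:approx}

\subsection{Transfer operators on the interval and on the circle}

For a word $\bi=(i_1,\dots,i_m)$ we write $\Phi_\bi=\Phi_{i_m}\circ\dots\circ\Phi_{i_1}$, and similarly for other families of maps.

\begin{defn}\label{def:system}
An \emph{analytic map-weight system} on $I$ consists of maps $\Phi_i$ and complex weights $W_i$, indexed by a finite or countable set $\I$, with the following properties.
\begin{enumerate}[(i)]
\item All $\Phi_i$ and $W_i$ are holomorphic on some ellipse $E_{R_0}$, on which $\sup_i|\Phi_i|$ and $\sum_i|W_i|$ are bounded.
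\item We have $\Phi_i(I)\subseteq I$ for all $i$, and $\sup_{\bi\in\I^{m_1}}\sup_I|\Phi_\bi'|<1$ for some $m_1$.
\end{enumerate}
Its transfer operator is given by \eqref{eq:tr}.
\end{defn}

For finite $\I$, condition (i) just says that the data are real-analytic on $I$. The maps need not be injective or have disjoint images. By the Schwarz--Pick lemma, every system of \cite{BS} whose maps preserve $I$ is of this kind.

\begin{defn}\label{def:circle}
Let $\tau\colon\T\to\T$ be real-analytic with $\min|(\tau^{m_1})'|>1$ for some $m_1$, and let $w\colon\T\to\C$ be real-analytic. The associated transfer operator is $(\tr u)(\theta)=\sum_{\tau(t)=\theta}w(t)u(t)$.
\end{defn}

We treat both cases together. Let $X^s$ be $H^s$ in the circle case, and its even subspace in the interval case. Likewise, let $\Hol_\rho$ be the space of bounded holomorphic periodic functions on $S_\rho$, respectively its even subspace $H^\infty(E_\rho)$. The approximants are
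\[
\tr_n=Q_n\tr .
\]
Their non-zero eigenvalues are those of the collocation matrix $\tr_n|_{V_n\cap X^s}$, and do not depend on $s$.

In both cases we can write
\begin{equation}\label{eq:lift}
\tr u=\sum_{i\in\I}w_i\cdot u\circ\psi_i\qquad(u\in X^1),
\end{equation}
with $\psi_i\colon\R\to\R$ and $w_i\colon\R\to\C$ real-analytic. In the circle case, let $\hat\tau$ be a lift of $\tau$ and let $d$ be its degree, so that $|d|\ge2$. We take $\psi_i(\theta)=\hat\tau^{-1}(\theta+2\pi i)$ and $w_i=w\circ\psi_i$ for $1\le i\le|d|$. In the interval case we take $w_i=W_i\circ\cos$ and choose $\psi_i$ with
\[
\cos\circ\,\psi_i=\Phi_i\circ\cos .
\]
To see that this is possible, note that the non-negative real-analytic functions $(1\pm\Phi_i\circ\cos)/2$ have real-analytic square roots $y_\pm$ on $\R$. It suffices to write $y_++\ii y_-=e^{\ii\psi_i/2}$.

\begin{lemma}\label{lem:bounds}
There are $R_1>1$ and positive numbers $\alpha_m\to0$ such that $\tr^m$ maps $\Hol_{R_1^{\alpha_m}}$ boundedly into $\Hol_{R_1}$, and $|\psi_\bi'|\le\alpha_m$ on $\R$ for all $\bi\in\I^m$. Moreover, $\tr$ is bounded on $X^1$, and in the interval case the series \eqref{eq:lift} converges in operator norm on $X^1$.
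\end{lemma}

\begin{proof}
We begin with the interval case. Let $\Omega_\varepsilon$ be the complex $\varepsilon$-neighbourhood of $I$. By Cauchy's estimates, the first two derivatives of the $\Phi_i$ are uniformly bounded near $I$. So, for small $\varepsilon$, the $\Phi_\bi$ of length at most $m_1$ map $\Omega_\varepsilon$ into $E_{R_0}$ with uniformly bounded derivatives, and those of length $m_1$ are uniform contractions of $\Omega_\varepsilon$ into itself. Hence every $\Phi_\bi$ maps $\Omega_\varepsilon$ into $E_{R_0}$, and $\sup_{\Omega_\varepsilon}|\Phi_\bi'|\to0$ uniformly as the length of $\bi$ grows.

Choose $R_1$ with $\overline{E_{R_1}}\subset\Omega_\varepsilon$, and put $\eta_\bi=\sup_{E_{R_1}}|\Phi_\bi'|$. Every point of $\Phi_\bi(E_{R_1})$ is within $\varepsilon\eta_\bi$ of $I$, while $\dist(\partial E_\rho,I)=\cosh(\log\rho)-1>\frac12(\log\rho)^2$. Therefore
\begin{equation}\label{eq:image}
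\Phi_\bi(E_{R_1})\subseteq E_\rho\quad\text{whenever $\rho>1$ and }\log\rho\ge\sqrt{2\varepsilon\eta_\bi}.
\end{equation}
Choosing $\alpha_m\to0$ with $\alpha_m\log R_1>\sup_{\bi\in\I^m}\sqrt{2\varepsilon\eta_\bi}$ gives the first assertion.

Next, let $g(\cos\theta)=|\Im\theta|$ be the Green function of $\C\setminus I$. Suppose that $\Phi$ is holomorphic with $\Phi(I)\subseteq I$ and $\Phi(E_R)\subseteq E_r$. The maximum principle on $E_R\setminus I$ gives $g\circ\Phi\le(\log r/\log R)\,g$. For the corresponding lift $\psi$ this implies
\begin{equation}\label{eq:green}
\sup_\R|\psi'|\le\frac{\log r}{\log R}.
\end{equation}
By \eqref{eq:image} we obtain $|\psi_\bi'|\le\alpha_m$, and also $|\psi_i'|\le C\sqrt{\eta_i}$.

Suppose that $\Phi_i$ is not constant and that $\Phi_i'$ has $N_i$ zeros in $I$. Map $\Omega_\varepsilon$ conformally to a disk and divide $\Phi_i'$ by the Blaschke factors of these zeros. This shows that $\eta_i\le C\kappa^{N_i}$, with $C$ and $\kappa<1$ independent of $i$. Changing variables on each interval of monotonicity, we get for $u\in X^1$
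\[
\int_0^\pi|(u\circ\psi_i)'|^2\le(N_i+1)\sup|\psi_i'|\int_0^\pi|u'|^2\le C\int_0^\pi|u'|^2 .
\]
So the operators $u\mapsto u\circ\psi_i$ are uniformly bounded on $X^1$. Finally, Cauchy's formula gives $\sum_i\|w_i\|_1\le C\int_{\partial E_{R_1}}\sum_i|W_i|\,|dz|<\infty$.

In the circle case, the first paragraph applies to the $\psi_i$ on a thin strip $S_{R_1}$ in place of $\Omega_\varepsilon$. We may take $\alpha_m=\max_{\bi\in\I^m}\sup_{S_{R_1}}|\psi_\bi'|$, and boundedness on $X^1$ is clear.
\end{proof}

\begin{remark}
By \eqref{eq:green}, for maps preserving $I$ the hypothesis \eqref{eq:cont} implies C-expansion. The map $\Phi(x)=\frac45+\frac15\tanh4x$ has $|\Phi'|\le\frac45$ on $I$, but $|\psi'(\pi/2)|=\frac43$. So no system containing it satisfies \eqref{eq:cont}.
\end{remark}

Fix $m_0$ with $\alpha_{m_0}\le\frac14$, and set
\[
\varepsilon_s=\bigl(2^{1-s}\|\tr^{m_0}\|_1\bigr)^{1/m_0}.
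\]
Note that $\varepsilon_s\to0$ exponentially as $s\to\infty$.

\begin{lemma}\label{lem:tail}
For each $m$ there are $C,c>0$ such that
\begin{equation}\label{eq:tail}
\|\Pi_t\tr^mu\|_1\le\|\tr^m\|_1\|\Pi_{t/2\alpha_m}u\|_1+Ce^{-ct}\|u\|_1\qquad(t>0,\ u\in X^1).
\end{equation}
For each $s\ge1$, the operator $\tr$ is bounded on $X^s$ and has essential spectral radius at most $\varepsilon_s$. Its generalised eigenfunctions for eigenvalues $|\mu|>\varepsilon_s$ lie in $\Hol_{R_1}$. They also lie in every Banach space $\mathcal B$, continuously and densely embedded in $X^s$, on which a power of $\tr$ acts compactly.
\end{lemma}

\begin{proof}
The trigonometric polynomial $p=u-\Pi_{t/2\alpha_m}u$ has norm at most $CR_1^{t/2}\|u\|_1$ in $\Hol_{R_1^{\alpha_m}}$. By Lemma~\ref{lem:bounds} and \eqref{eq:bernstein}, $\|\Pi_t\tr^mp\|_1\le C(1+t)R_1^{-t/2}\|u\|_1$. This proves \eqref{eq:tail}.

For $s>1$ put
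\begin{equation}\label{eq:seminorm}
[u]_s^2=\sum_l|l|^{2s}|c_l(u)|^2=(2s-2)\int_0^\infty t^{2s-3}\|\Pi_tu\|_1^2\,dt .
\end{equation}
Minkowski's inequality turns \eqref{eq:tail} into
\[
[\tr^mu]_s\le(2\alpha_m)^{s-1}\|\tr^m\|_1[u]_s+C\|u\|_1 .
\]
With $m=1$ this shows that $\tr$ is bounded on $X^s$. With $m=m_0$ it gives $\limsup_{t\to\infty}\|\tr^{m_0}\Pi_t\|_s\le\varepsilon_s^{m_0}$. Since $1-\Pi_t$ has finite rank, the bound on the essential spectral radius follows. For $s=1$ that bound is trivial.

The last claim is a standard argument (compare \cite[Lemma~A.1]{BT}). Suppose that $\tr^k$ is compact on $\mathcal B$. On a small circle around $\mu^k$, the resolvents of $\tr^k$ on $\mathcal B$ and on $X^s$ agree on $\mathcal B$. So the corresponding spectral projection on $X^s$ maps the dense subspace $\mathcal B$ into itself. As it has finite rank, its whole range lies in $\mathcal B$. By Montel's theorem, this applies to $\mathcal B=\Hol_{R_1}$ with $k=m_0$.
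\end{proof}

Let $\Sigma$ be the set of non-zero eigenvalues of $\tr$ acting on real-analytic functions, and let $G_\mu$ be the generalised eigenspace of $\mu\in\Sigma$. By Lemma~\ref{lem:tail}, these are exactly the spectral data of $\tr$ on $X^s$ in the region $|z|>\varepsilon_s$. We put
\[
\rho_\mu=\sup\{\rho>1:G_\mu\subset\Hol_\rho\}\in(1,\infty].
\]

\subsection{Damping of high frequencies}

The next lemma will prevent an oscillation from returning exactly to the Nyquist frequency.

\begin{lemma}\label{lem:nonres}
Let $l\ge1$ and $i_1,\dots,i_l\in\I$, and put $\Psi_j=\psi_{i_j}\circ\dots\circ\psi_{i_1}$. Let $k_0,\dots,k_{l-1}$ be integers with $k_0$ odd. Then neither of the functions
\[
k_0\theta+2k_1\Psi_1+\dots+2k_{l-1}\Psi_{l-1}\pm\Psi_l
\]
is constant on any interval.
\end{lemma}

\begin{proof}
By analyticity, such a function would be constant on $\R$. In the interval case no $\Phi_i$ is onto, since its iterates contract. So $\cos\psi_i$ omits the value $1$ or the value $-1$, and $\psi_i$ is bounded. All the $\Psi_j$ are then bounded, whereas $k_0\theta$ is not.

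In the circle case $\Psi_j(\theta)/\theta\to d^{-j}$ as $\theta\to\infty$. We would get $k_0+2\sum_{j=1}^{l-1}k_jd^{-j}\pm d^{-l}=0$. Multiplying by $d^l$ shows that $d$ divides $1$, which is false.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\tr$ be the transfer operator of Definition~\ref{def:system} or of Definition~\ref{def:circle}. There is $m\in\N$ such that, for every $s\ge1$,
\[
\|(\tr-\tr_n)\tr_n^m\|_{s}\to0\quad\text{as }n\to\infty .
\]
\end{theorem}

\begin{proof}
Put $\delta=\frac12\min(1,1/\alpha_1)$, choose $q$ with $\alpha_q<\delta$, and let $m=2q$. The main task is to show that
\begin{equation}\label{eq:damp}
\|\Pi_{\delta n}\tr_n^{m}\|_1\to0 .
\end{equation}
By Lemmas~\ref{lem:Q} and~\ref{lem:bounds}, replacing $\I$ by a large finite subset changes $\tr_n^m$ by an operator of arbitrarily small norm, uniformly in $n$. It affects neither Lemma~\ref{lem:nonres} nor the bounds on $\psi_\bi'$. In proving \eqref{eq:damp} we may therefore assume that $\I$ is finite.

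If \eqref{eq:damp} fails, there is a bounded sequence $(f_n)$ in $X^1$, indexed by an infinite subset of $\N$, with $\|\Pi_{\delta n}\tr_n^mf_n\|_1\ge c$. We may assume that it converges weakly to some $f$. Since $\tr_n^mf\to\tr^mf$ in $X^1$, we may subtract $f$ and assume that $(f_n)$ is null. For $j\ge0$ define null sequences $\bu^j$ by
\[
u_n^j=\tr_n^{j+1}f_n\in V_n .
\]
By Lemmas~\ref{lem:comp} and~\ref{lem:poly}, each $\tr\bu^j$ has bounded bandwidth. So Lemma~\ref{lem:interp} applies to the pair $\bv=\tr\bu^{j-1}$, $\bu=\bu^j$ for every $j\ge1$.

\smallskip
\emph{Step 1: $\bu^j$ is Nyquist-free for $j\ge q$.}
Suppose not. We trace the oscillation backwards in time. For $l=1,\dots,q$ we shall find an index $i_l$, an integer $k_{l-1}$, an interval $J_l$ on which $\Psi_l=\psi_{i_l}\circ\dots\circ\psi_{i_1}$ has no critical points, and a phase $\phi_l$ that $\bu^{j-l}$ contains on $\Psi_l(J_l)$. These will be such that $k_0$ is odd and, on $J_l$,
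\begin{equation}\label{eq:chain}
\phi_l\circ\Psi_l=k_0\theta+2k_1\Psi_1+\dots+2k_{l-1}\Psi_{l-1},\qquad|(\phi_l\circ\Psi_l)'|\ge1 .
\end{equation}

By Lemma~\ref{lem:interp}(i), $\tr\bu^{j-1}$ contains $k_0\theta$ for some odd $k_0$. Hence so does one of the terms $w_{i_1}\cdot\bu^{j-1}\circ\psi_{i_1}$, and Lemma~\ref{lem:comp}(ii) settles the case $l=1$.

Now assume \eqref{eq:chain} for some $l<q$. By Lemma~\ref{lem:nonres}, $\phi_l'$ is not identically $\pm1$. Since $j-l\ge1$, Lemma~\ref{lem:interp}(ii) gives an integer $k_l$ and a subinterval of $\Psi_l(J_l)$ on which $\tr\bu^{j-l-1}$ contains $\phi_l+2k_l\theta$ and $|\phi_l'+2k_l|\ge|\phi_l'|$. By (F1) and Lemma~\ref{lem:comp}(ii), $\bu^{j-l-1}$ contains a phase $\phi_{l+1}$ with
\[
\phi_{l+1}\circ\psi_{i_{l+1}}=\phi_l+2k_l\theta
\]
on a smaller subinterval, for some $i_{l+1}$. Let $J_{l+1}\subseteq J_l$ be the preimage of that subinterval under $\Psi_l$. Composing with $\Psi_l$ gives \eqref{eq:chain} for $l+1$.

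For $l=q$ we have $|\Psi_q'|\le\alpha_q<1$, so \eqref{eq:chain} gives $|\phi_q'|>1$. This contradicts Lemma~\ref{lem:poly}.

\smallskip
\emph{Step 2: the bandwidth shrinks.}
For $j\ge q$, Step~1, Lemma~\ref{lem:interp}(iii) and Lemma~\ref{lem:comp}(i) yield
\[
b(\bu^j,\theta)\le\max_{i\in\I}|\psi_i'(\theta)|\,b(\bu^{j-1},\psi_i(\theta)).
\]
We apply this for $j=q,\dots,2q-1$ and use $b(\bu^{q-1},\cdot)\le1$. By the chain rule, $b(\bu^{2q-1},\cdot)\le\alpha_q<\delta$. Now (F2) gives $\|\Pi_{\delta n}\tr_n^{m}f_n\|_1\to0$, contrary to the choice of $(f_n)$. This proves \eqref{eq:damp}.

\smallskip
\emph{Step 3: conclusion.}
We return to general $\I$. By \eqref{eq:tail},
\begin{equation}\label{eq:onestep}
\|\Pi_t\tr v\|_1\le C\|\Pi_{\delta t}v\|_1+Ce^{-ct}\|v\|_1 .
\end{equation}
By Lemma~\ref{lem:Q}, the same holds for $\tr_n$ when $t\le n$. Let $\|u\|_s\le1$ and $p=\tr_n^mu$. All the estimates below are uniform in $u$.

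Write $u=u^++u^-$ with $u^+=\Pi_{\delta^{m+1}n}u$. Then $\|u^+\|_1\le Cn^{1-s}$, and \eqref{eq:damp} gives $\|\Pi_{\delta n}\tr_n^mu^+\|_1=o(n^{1-s})$. Using \eqref{eq:onestep} for $\tr_n$ a total of $m$ times gives $\|\Pi_{\delta n}\tr_n^mu^-\|_1\le Ce^{-cn}$. Hence $\|\Pi_{\delta n}p\|_1=o(n^{1-s})$, and \eqref{eq:onestep} gives $\|\Pi_n\tr p\|_1=o(n^{1-s})$.

Since $p\in V_n$, \eqref{eq:onestep} also gives $\|\Pi_t\tr p\|_1\le Ce^{-ct}$ for $t>n/\delta$. By \eqref{eq:seminorm}, $\|\Pi_{2n/\delta}\tr p\|_s=o(1)$. Therefore
\[
\|(\tr-\tr_n)p\|_s\le3\|\Pi_n\tr p\|_s\le3(2n/\delta)^{s-1}\|\Pi_n\tr p\|_1+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{remark}
The factor $\tr_n^m$ cannot be omitted. For the doubling map of the circle with $w=\frac12$ we have $\tr e_{2l}=e_l$, so $\tr$ is not compact on any $X^s$.
\end{remark}

\subsection{Convergence of spectral data}

The $\tr_n$ are uniformly bounded on each $X^s$, so their eigenvalues stay in a fixed disk. We show first that these eigenvalues accumulate only on $\Sigma\cup\{0\}$.

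\begin{cor}\label{cor:stable}
Let $K$ be a compact subset of $\C\setminus(\Sigma\cup\{0\})$. For large $n$, the operator $\tr_n$ has no eigenvalue in $K$. If $\varepsilon_s<\min_K|z|$, then $\|(z-\tr_n)^{-1}\|_s\le C$ for all $z\in K$ and all large $n$.
\end{cor}

\begin{proof}
Choose $s$ with $\varepsilon_s<\min_K|z|$, so that $(z-\tr)^{-1}$ is bounded on $X^s$ uniformly for $z\in K$. We have the identities
\begin{align*}
(z-\tr)\tr_n^mu&=\tr_n^m(z-\tr_n)u-(\tr-\tr_n)\tr_n^mu,\\
z^mu&=\tr_n^mu+\sum_{j=0}^{m-1}z^j\tr_n^{m-1-j}(z-\tr_n)u .
\end{align*}
Together with Theorem~\ref{thm:main} they give $\|u\|_s\le C\|(z-\tr_n)u\|_s+o(1)\|u\|_s$, uniformly for $z\in K$. For large $n$ the last term can be absorbed. Since $\tr_n$ has finite rank and $z\neq0$, injectivity of $z-\tr_n$ implies invertibility.
\end{proof}

Now fix $\mu\in\Sigma$. Let $M=\dim G_\mu$, and let $\ell$ be the ascent of $\mu$, that is, the size of its largest Jordan block. Fix $s$ with $\varepsilon_s<|\mu|$. Take a closed disk centred at $\mu$ that lies in $\{|z|>\varepsilon_s\}$ and contains no other point of $\Sigma$, and let $\Gamma$ be its boundary. Write $\Pro$ and $\Pro_n$ for the spectral projections of $\tr$ and $\tr_n$ associated with $\Gamma$. The error of best approximation of $G_\mu$ is
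\[
\Delta_n=\max\{\dist_s(h,V_n):h\in G_\mu,\ \|h\|_s=1\}.
\]
By \eqref{eq:bernstein} and its converse,
\begin{equation}\label{eq:Delta}
\limsup_{n\to\infty}\Delta_n^{1/n}=\frac1{\rho_\mu},\qquad\text{and}\qquad\Delta_n=O(n^s\rho^{-n})\ \text{ if }G_\mu\subset\Hol_\rho .
\end{equation}

\begin{cor}\label{cor:rate}
For all large $n$ the following hold.
\begin{enumerate}[(i)]
\item The operator $\tr_n$ has exactly $M$ eigenvalues $\mu_{n,1},\dots,\mu_{n,M}$ inside $\Gamma$, counted with algebraic multiplicity, and
\begin{equation}\label{eq:err}
\operatorname{err}_n:=\Bigl|\mu-\frac1M\sum_{j=1}^M\mu_{n,j}\Bigr|+\max_j|\mu-\mu_{n,j}|^\ell\le C\Delta_n .
\end{equation}
\item The generalised eigenfunctions satisfy
\[
\Delta_n\le\max\{\|h-\Pro_nh\|_s:h\in G_\mu,\ \|h\|_s=1\}\le C\Delta_n .
\]
\item Let $\mathcal B$ be a Banach space, continuously embedded in $\Hol_\rho$ and dense in $X^s$, on which $\tr$ acts compactly. Then $\rho_\mu\ge\rho$, $\Delta_n=O(n^s\rho^{-n})$, and
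\[
\|\Pro f-\Pro_nQ_nf\|_s\le Cn^s\rho^{-n}\|f\|_{\mathcal B}\qquad(f\in\mathcal B).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The resolvent identity gives
\begin{equation}\label{eq:res}
\begin{aligned}
\Pro-\Pro_n&=\frac1{2\pi\ii}\int_\Gamma(z-\tr_n)^{-1}(\tr-\tr_n)(z-\tr)^{-1}\,dz\\
&=\frac1{2\pi\ii}\int_\Gamma(z-\tr)^{-1}(\tr-\tr_n)(z-\tr_n)^{-1}\,dz .
\end{aligned}
\end{equation}
The space $G_\mu$ is invariant under $\tr$ and its resolvent. On $G_\mu$, the operator $\tr-\tr_n=(1-Q_n)\tr$ has norm $O(\Delta_n)$ by Lemma~\ref{lem:Q}. So the first line of \eqref{eq:res} and Corollary~\ref{cor:stable} give the upper bound in (ii). The lower bound holds because the range $G^n$ of $\Pro_n$ lies in $V_n$.

On $G^n$, the operator $\tr_n$ has the uniformly bounded inverse $\frac1{2\pi\ii}\int_\Gamma z^{-1}(z-\tr_n)^{-1}dz$. Theorem~\ref{thm:main} therefore implies $\|(\tr-\tr_n)|_{G^n}\|_s\to0$. By the second line of \eqref{eq:res}, $\Pro$ is injective on $G^n$ for large $n$, so $\dim G^n\le M$. Together with (ii), this shows that $U_n=\Pro_n|_{G_\mu}$ is an isomorphism onto $G^n$ with uniformly bounded inverse.

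The eigenvalues of $B_n=U_n^{-1}\tr_nU_n$ are the $\mu_{n,j}$, and on $G_\mu$
\[
B_n-\tr=U_n^{-1}\Pro_n(\tr_n-\tr)=O(\Delta_n).
\]
Taking traces bounds the first term in \eqref{eq:err}. Since $(\tr-\mu)^\ell=0$ on $G_\mu$, we have $\|(B_n-\mu)^\ell\|=O(\Delta_n)$, which bounds the second.

For (iii), Lemma~\ref{lem:tail} gives $G_\mu\subset\mathcal B$, and we apply \eqref{eq:Delta}. The non-zero spectrum of $\tr$ on $\mathcal B$ lies in $\Sigma$. So for $z\in\Gamma$ the function $g=(z-\tr)^{-1}f$ satisfies $\|g\|_{\mathcal B}\le C\|f\|_{\mathcal B}$. From $(z-\tr_n)g=Q_nf+z(g-Q_ng)$ we obtain
\[
g-(z-\tr_n)^{-1}Q_nf=z(z-\tr_n)^{-1}(g-Q_ng).
\]
Integrate over $\Gamma$ and use Lemma~\ref{lem:Q} and \eqref{eq:bernstein}.
\end{proof}

\begin{remark}
Part (i) and \eqref{eq:Delta} prove \eqref{eq:intro}. Part (iii) controls eigenfunctionals, and with them integrals against stationary or conformal measures. If the maps preserve $I$ and satisfy the hypotheses of \cite{BS}, we may take $\mathcal B=H^\infty(E_R)$. All three errors are then $O(n^sR^{-n})$, with $s=O(1+\log^+(1/|\mu|))$.
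\end{remark}

\subsection{Markov systems}

Let $\I$ be the set of edges of a directed graph with finitely many vertices. We now assume Definition~\ref{def:system} with the contraction condition imposed only on those words $(i_1,\dots,i_{m_1})$ that are paths. The transfer operator acts on tuples of functions, indexed by the vertices, by
\[
(\tr f)_x=\sum_{y}\ \sum_{i\colon x\to y}W_i\cdot f_y\circ\Phi_i ,
\]
and we interpolate each component separately. After affine changes of coordinates, this covers the piecewise analytic expanding Markov maps of an interval with finitely many branches.

\begin{theorem}\label{thm:markov}
Theorem~\ref{thm:main} and Corollaries~\ref{cor:stable} and~\ref{cor:rate} hold for Markov systems.
\end{theorem}

\begin{proof}
The preceding proofs apply componentwise, with paths in place of words. The one exception is Lemma~\ref{lem:nonres}, because a map $\Phi_i$ may now be onto. That lemma was used only in Step~1.

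Every lift $\Psi$ of a composition $\Phi_\bi$ satisfies $\Psi(\theta+2\pi)=\pm\Psi(\theta)+2\pi k$ for some $k\in\Z$, since $\Psi$ is analytic and $\cos\Psi$ is periodic. Hence $\lim_{\theta\to\infty}\Psi(\theta)/\theta$ is an integer, and it is zero unless $\Phi_\bi$ is onto. If one of the functions in Lemma~\ref{lem:nonres} is constant, then this limit is odd for $\Psi_l$, so the corresponding composition is onto.

Enlarge $q$ so that no path of length at least $q$ has a composition that is onto. Suppose that $j\ge q$ and that the component $\bu^j_x$ is not Nyquist-free. The induction in Step~1 must then stop at some $l<q$ with $\phi_l'\equiv\pm1$. This gives a path of length $l\ge1$, from $x$ to some vertex $y$, whose composition is onto and for which $\bu_y^{j-l}$ is not Nyquist-free.

If $j\ge2q$, we can repeat this until the concatenated path has length at least $q$. Its composition is onto, which is impossible. So all components of $\bu^j$ are Nyquist-free for $j\ge2q$, and Steps~2 and~3 go through with $m=3q$.
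\end{proof}

\subsection{Non-real maps}

If the maps do not preserve $I$, some hypothesis such as \eqref{eq:cont} is needed (see Section~\ref{sec:spurious}). We therefore adopt the setting of \cite{BS}: the $\Phi_i$ and $W_i$ are holomorphic on $E_R$, the sum $\sum_i|W_i|$ is bounded there, and \eqref{eq:cont} holds. Other foci are handled by an affine change of variable.

We use two results from \cite[Lemma~2.6 and Theorem~3.3]{BS}. First, for $\rho>r$,
\begin{equation}\label{eq:BS}
\|f-P_nf\|_{H^\infty(E_r)}\le C(r/\rho)^n\|f\|_{H^\infty(E_\rho)} .
\end{equation}
Second, $\tr$ is compact on $H^\infty(E_r)$, and $\tr_n=P_n\tr$ converges to $\tr$ in operator norm.

For a non-zero eigenvalue $\mu$ of $\tr$ on this space, define $G_\mu$, $\rho_\mu\ge R$ and $\operatorname{err}_n$ as before. Let
\[
\Lambda=\bigcap_{k\ge1}\overline{\bigcup_{\bi\in\I^k}\Phi_\bi(E_R)},\qquad\rho_\Lambda=\inf\{\sigma>1:\Lambda\subset E_\sigma\}\le r .
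\]

\begin{theorem}\label{thm:complex}
In this setting, $\limsup_{n\to\infty}\operatorname{err}_n^{1/n}\le\rho_\Lambda/\rho_\mu$.
\end{theorem}

\begin{proof}
Let $r<\rho<\rho_\mu$. Choose $\sigma\in(1,r]$ and $k$ such that $\Phi_\bi(E_R)\subseteq E_\sigma$ for all $\bi\in\I^k$. The compact sets defining $\Lambda$ decrease, so $\sigma$ can be taken arbitrarily close to $\rho_\Lambda$. Unmarked norms refer to $H^\infty(E_r)$.

Since $\Pro_n\to\Pro$ in norm, the maps $\Pro_n\colon G_\mu\to G^n$ and $\Pro\colon G^n\to G_\mu$ are isomorphisms with uniformly bounded inverses for large $n$. Take $u\in G^n$ with $\|u\|=1$, and write $u=\Pro_nh$ with $h\in G_\mu$. By \eqref{eq:res} and \eqref{eq:BS}, $\|u-h\|\le C(r/\rho)^n$. Hence
\[
y:=(\tr-\tr_n)u=(1-P_n)\tr h+(\tr-\tr_n)(u-h)
\]
satisfies $\|y\|\le C(r/\rho)^n$.

Now $y=(1-P_n)\tr u$ vanishes at the zeros of $T_n$, so $y/T_n$ is holomorphic on $E_r$. We have $|T_n|\ge\frac12(r^n-r^{-n})$ on $\partial E_r$, and the maximum principle gives $|y/T_n|\le C\rho^{-n}$. As $|T_n|\le\sigma^n$ on $E_\sigma$, it follows that $|y|\le C(\sigma/\rho)^n$ on $E_\sigma$. By the choice of $k$, $\|\tr^ky\|\le C(\sigma/\rho)^n$. Consequently
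\[
\tr\Pro u-\Pro\tr_nu=\Pro y=(\tr|_{G_\mu})^{-k}\Pro\tr^ky=O((\sigma/\rho)^n).
\]
So $\Pro\tr_n(\Pro|_{G^n})^{-1}$ differs from $\tr|_{G_\mu}$ by $O((\sigma/\rho)^n)$. As in the proof of Corollary~\ref{cor:rate}, this gives $\operatorname{err}_n=O((\sigma/\rho)^n)$.
\end{proof}

\section{Applications}\label{sec:app}

In the first two examples we interpolate at the Chebyshev nodes of $[0,1]$. The ellipse with foci $0$ and $1$ and major axis $[-a,1+a]$ has the parameter $\rho$ given by $\cosh(\log\rho)=1+2a$. It lies in every disk whose real diameter contains $[-a,1+a]$. If the maps send such a disk $\Omega$ into a compact subset of itself, and $\sum_i|W_i|$ is bounded on $\Omega$, then $\tr$ is compact on $H^\infty(\Omega)$ and Corollary~\ref{cor:rate}(iii) applies.

\subsection{Decay of correlations}

The example of Bahsoun and Bose studied in \cite[Section~4.2]{BS} has
\[
\Phi_0(x)=\frac{x}{11+x},\qquad\Phi_i(x)=\frac{x+i}{12}\quad(1\le i\le11),\qquad W_i=\Phi_i' .
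\]
For $0<a<10$, each of these real M\"obius maps sends $[-a,1+a]$ into its interior, and has no pole in that interval. So it sends the disk with this diameter into a compact subset of itself. Letting $a\to10$, we find that every non-zero eigenvalue satisfies
\[
\limsup_{n\to\infty}\operatorname{err}_n^{1/n}\le\frac1{21+\sqrt{440}}=0.0238\ldots
\]
The bound obtained in \cite{BS} is about $0.225$. According to the table given there, the errors in the second eigenvalue are about $1.5\cdot10^{-35}$ for $n=22$ and $1.3\cdot10^{-51}$ for $n=32$. This corresponds to a factor of about $0.025$ per step.

\subsection{Continued fractions}

Let $\I\subseteq\N$, $\Phi_i(x)=1/(x+i)$ and $W_i(x)=(x+i)^{-2\beta}$, where $\sum_{i\in\I}i^{-2\Re\beta}<\infty$. If $1\in\I$, then \eqref{eq:cont} fails for every ellipse with foci $0$ and $1$, because $\Phi_1(-a)>1+a$ for $0<a<1$. However, $|(\Phi_i\circ\Phi_j)'|\le\frac14$ on $[0,1]$, so Definition~\ref{def:system} applies and there are no spurious eigenvalues.

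For $0<a<1$, all the $\Phi_i$ map the disk with diameter $[-a,2/(1-a)]$ into the disk with diameter $[0,1/(1-a)]$. Letting $a\to1$, we obtain
\[
\limsup_{n\to\infty}\operatorname{err}_n^{1/n}\le3-2\sqrt2=0.1715\ldots
\]
for every non-zero eigenvalue. The Gauss map has $\I=\N$ and $\beta=1$. Its invariant density, a multiple of $1/(1+x)$, converges at exactly this rate by Corollary~\ref{cor:rate}(ii).

\subsection{Optimality of the rates}

Let $1\le\sigma<\rho$, $z_0=\cosh(\log\sigma)$ and $\zeta=\cosh(\log\rho)$. Consider the single map and weight
\[
\Phi(x)=\frac{x+z_0}2,\qquad W(x)=\frac{\zeta-\Phi(x)}{\zeta-x}.
\]
Condition \eqref{eq:cont} holds for $\sigma<R<\rho$ with a suitable $r$, and $\Phi$ preserves $I$ when $\sigma=1$. The non-zero eigenvalues are $2^{-k}$ for $k\ge0$. They are simple, with eigenfunctions $(x-z_0)^k/(\zeta-x)$. Thus $\rho_\mu=\rho$ and $\rho_\Lambda=\sigma$.

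For $\lambda\notin\{1,\frac12,\dots,2^{-n}\}$, the polynomial
\[
p_\lambda(x)=\sum_{j=0}^n\frac{T_n^{(j)}(z_0)(x-z_0)^j}{j!\,(\lambda-2^{-j})}
\]
solves $\lambda p_\lambda-p_\lambda\circ\Phi=T_n$. If $p_\lambda(\zeta)=0$, then $u=p_\lambda/(\zeta-x)$ is a polynomial of degree $n-1$, and $\lambda u-\tr u=T_n/(\zeta-x)$ vanishes at the nodes. So $\lambda$ is an eigenvalue of $P_n\tr$.

The equation $p_\lambda(\zeta)=0$ reads
\[
\sum_{j=0}^n\frac{a_j}{\lambda-2^{-j}}=0,\qquad a_j=\frac{T_n^{(j)}(z_0)(\zeta-z_0)^j}{j!\,T_n(\zeta)} .
\]
The $a_j$ are positive and add up to $1$, and $a_j\to0$ as $n\to\infty$ for each fixed $j$. For fixed $k<n$ there is a root $\mu_n\in(2^{-k-1},2^{-k})$. At this root, the terms with $j<k$ add up to $o(1)$, and those with $j>k$ add up to at least $2^k-o(1)$. Hence $\mu_n\to2^{-k}$. The terms with $j>k$ then add up to $2^k+o(1)$, and so
\[
2^{-k}-\mu_n\sim2^{-k}a_k\asymp
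\begin{cases}
n^{2k}\rho^{-n}&\text{if }\sigma=1,\\
n^k(\sigma/\rho)^n&\text{if }\sigma>1.
\end{cases}
\]
The rates in \eqref{eq:intro} and in Theorem~\ref{thm:complex} are therefore attained. The case $\sigma=1$ also shows that the exponent $s$ in the bound $n^s\rho^{-n}$ must be allowed to grow like $\log(1/|\mu|)$.

For eigenvalues, in contrast to eigenfunctions, the rate is not exact for every system. If $\Phi\equiv0$ and $W(x)=1+x/(4-x^2)$, then $\mu=1$ and $\rho_\mu$ is finite. But by symmetry $\mu_n=(P_nW)(0)=1$ for all $n$.

\subsection{Spurious eigenvalues}\label{sec:spurious}

Finally, we show that Corollary~\ref{cor:stable} fails in three natural wider settings.

\begin{enumerate}
\item \emph{Smooth data.} Let $\Phi\colon I\to I$ be $C^\infty$ with $|\Phi'|<1$. Suppose that $\Phi(x)=(x+\sqrt{1-x^2})/\sqrt2$ on a small closed interval $J$ around $0$, so that $\Phi(J)$ lies to the right of $J$. Let $W\ge0$ be smooth, non-zero and supported in $J$. Then $\tr^2=0$.

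Write $x_j=\cos\theta_j$ for $0\le j<n$. We have $\Phi(x_j)=\cos(\theta_j-\pi/4)$ for $x_j\in J$, and hence $T_n(\Phi(x_j))=(-1)^j$ when $n\equiv2\pmod8$. In the Lagrange basis, the rows of the collocation matrix with $x_j\notin J$ vanish. For $x_j,x_k\in J$ its entries are
\[
\frac{W(x_j)\,T_n(\Phi(x_j))}{T_n'(x_k)(\Phi(x_j)-x_k)}=(-1)^{j+k}\frac{W(x_j)\sin\theta_k}{n(\Phi(x_j)-x_k)} .
\]
This block is similar to a non-negative matrix whose column sums are at least $cn^{-1}\sum_jW(x_j)$. So for all large $n\equiv2\pmod 8$, the operator $P_n\tr$ has a positive eigenvalue bounded away from $0$.

\item \emph{Non-real maps.} Let $\Phi\equiv z_0$ and $W(x)=1/(\zeta-x)$, where $\zeta\notin I$ and $z_0$ lies outside the ellipse through $\zeta$ with foci $\pm1$. Then $\tr$ has rank one, with eigenvalue $W(z_0)$. The eigenvalue of $P_n\tr$ is $W(z_0)(1-T_n(z_0)/T_n(\zeta))$, which diverges. This is Runge's phenomenon.

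\item \emph{Dimension two.} Let $B=\left(\begin{smallmatrix}1&3\\-1&-1\end{smallmatrix}\right)$, so that $B^2=-2$. The map $\theta\mapsto B^T\theta$ of $\T^2$ is analytic and eventually expanding. Its Perron--Frobenius operator satisfies $c_l(\tr u)=c_{Bl}(u)$, so its only non-zero eigenvalue on analytic functions is $1$. For $n=3j$ we have $\tr e_{(2j,2j)}=e_{(-4j,2j)}$, and this function equals $-e_{(2j,2j)}$ on the product grid. Thus $-1$ is an eigenvalue of $(Q_n\otimes Q_n)\tr$ whenever $3$ divides $n$.
\end{enumerate}

\end{document}
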